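\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\partial_\infty}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{COR}{Corollary}
\newtheorem*{proposition*}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}
\title{Convex rank one subsets of symmetric spaces are not rigid}
\author{Claude}
\date{Autonomous unpublished manuscript}
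\maketitle

\begin{abstract}
\noindent
In irreducible symmetric spaces of any given rank $q\geq2$, we construct
closed convex subsets which are roughly isometric to a real hyperbolic space
of any given dimension, and whose ideal boundary is not contained in the
boundary of a proper symmetric subspace. Thus the rigidity theorem of
Kleiner--Leeb and Quint fails without a group action. We also determine the
types of the ideal points of convex rank one subsets in all symmetric spaces
of non-compact type.\footnote{MSC2020: 53C35, 52A55\\
\emph{keywords:} symmetric spaces, convex subsets, holonomy}
\end{abstract}

\noindent
The first section fixes notation for symmetric spaces and for their
\emph{convex rank one subsets}, the closed convex subsets whose ideal points
are pairwise antipodal. It also describes where the distance from a
hyperbolic subspace fails to be strictly convex.

The second section deals with almost round spheres at infinity, which will be
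the boundaries of our convex sets.

The third section contains the proof of the following result.

\begin{mainthm}
For all $k,q\geq2$ there are $p>q$ and a closed convex subset $C$ of the
irreducible rank $q$ symmetric space $X=SU(p,q)/S(U(p)\times U(q))$ with
these properties.
\begin{enumerate}
\item[(i)] $\bd C$ is a smooth $(k-1)$-sphere of pairwise antipodal points.
\item[(ii)] After scaling $X$, there is a map $\HH^k\to C$ with coarsely
dense image which preserves distances up to a bounded additive error.
\item[(iii)] The only complete totally geodesic submanifold $X'\subset X$ with
$\bd C\subset\bd X'$ is $X$ itself.
\end{enumerate}
\end{mainthm}

The convex sets come from Theorem~\ref{gluing}, which applies to general
symmetric spaces. In particular:

\begin{COR}
The boundary of a convex rank one subset of a symmetric space need not lie in
the boundary of a rank one symmetric subspace, even if it is a smooth sphere.
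\end{COR}

Kleiner and Leeb \cite{KL} and Quint \cite{Q} proved that convex cocompact
groups in higher rank are rigid, and in \cite{KL} the question is raised
whether large convex sets are rigid by themselves. Balser \cite{B2} asks which
subsets at infinity bound convex sets, and singles out the rank one case; see
also \cite{RC}. He shows that for $SL(3,\R)/SO(3)$ the boundary of a convex
rank one subset lies in the boundary of a hyperbolic plane
\cite[Thm.~2]{B2}, and reports that Kleiner and Leeb classified the
possibilities for $\HH^2\times\HH^2$. His main theorem gives non-rigid
examples in Euclidean buildings of type $A_2$. The Corollary decides the
rigidity question for convex rank one subsets of symmetric spaces.

Some rigidity does survive, and we prove it for every symmetric space of
non-compact type:

\begin{proposition*}
If a convex rank one subset has at least three ideal points, then any two of
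them lie in the boundary of a totally geodesic hyperbolic plane.
\end{proposition*}

The last section compares these results with the case of discrete groups.

\section{Introduction}

\subsection{Symmetric spaces}
A reference for this subsection is \cite[ch.~2]{E}. Let $X$ be a symmetric
space of non-compact type, $G$ the identity component of its isometry group,
and $\g$ the Lie algebra of $G$. A point $y\in X$ determines a Cartan
involution $\theta_y$, with $(-1)$-eigenspace $\pp_y\cong T_yX$, and a norm
$|\cdot|_y$ on $\g$. We call $g\in G$ \emph{$\delta$-small at $y$} if
$g=\exp Z$ with $|Z|_y\leq\delta$.

Two ideal points are \emph{antipodal} if a line joins them. Two rays are
\emph{strongly asymptotic} if their distance tends to $0$ after a shift of
parameter.

Let $m$ be an oriented line with ends $\xi,\eta$, and let $H_m\in\g$ generate
the unit speed transvections along $m$ towards $\xi$. This element depends
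only on $(\xi,\eta)$. Let $\g=\bigoplus\g_\lambda$ be the eigenspace
decomposition of $\ad H_m$, and put
$\nn_\xi=\bigoplus_{\lambda>0}\g_\lambda$ and $N_\xi=\exp\nn_\xi$. The group
$N_\xi$ acts simply transitively on the antipodes of $\xi$, and it moves each
ray towards $\xi$ to a strongly asymptotic ray.

The union $P_m$ of the lines parallel to $m$ is a totally geodesic
submanifold, with $T_yP_m=\g_0\cap\pp_y$. Each orbit of $N_\xi$ meets $P_m$
exactly once, and orthogonally. We write $B_m\subset G$ for the group of
isometries which preserve the oriented line $m$.

\subsection{Convex rank one subsets}

\begin{definition}[\cite{B2}]
A closed convex set $C\subset X$ is a \emph{convex rank one subset} if $\bd C$
has at least two points, and any two of its points are antipodal.
\end{definition}

The next observation underlies the holonomy method of \cite{L}, \cite{KL} and
\cite{B2}.

\begin{lemma}\label{lines}
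Let $C\subset X$ be closed and convex, and let $\xi,\eta\in\bd C$ be
antipodal. Then $C$ contains a line with ends $\xi,\eta$. It contains every
such line which is strongly asymptotic to a ray in $C$.
\end{lemma}
\begin{proof}
Along a line with ends $\xi,\eta$, the function $d(\cdot,C)$ is convex and
bounded, hence constant. So the projection of the line to $C$ is a parallel
line \cite[II.2.12]{BH}. Under the additional assumption the constant is $0$.
\end{proof}

\subsection{Hyperbolic subspaces}
Let $Y\subset X$ be a totally geodesic copy of $\HH^k$, where $k\geq2$ and $X$
is scaled so that $Y$ has curvature $-1$.

\begin{definition}
The subspace $Y$ is \emph{admissible} if
\begin{enumerate}
\item[(Y1)] for $y\in Y$, no non-zero element of $\pp_y$ commutes with two
linearly independent elements of $T_yY$;
\item[(Y2)] for lines $m\subset Y$, the non-zero eigenvalues of $\ad H_m$ have
absolute value at least $1$.
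\end{enumerate}
\end{definition}

Assume that $Y$ is admissible. Let $G_Y\subset G$ be generated by the
transvections along lines of $Y$, and let $M\subset G$ be the pointwise
stabilizer of $Y$. The group $M$ is compact and centralizes $G_Y$. Both groups
preserve the smooth convex function
\[ f:=d(\cdot,Y)^2 . \]
Constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on
$(X,Y)$. Since $G_Y$ is transitive on the unit tangent bundle of $Y$,
estimates obtained by compactness near one point of $Y$ hold uniformly.

For $y\in Y$ and lines $m,m'\subset Y$, let $d_y(m,m')$ be the Hausdorff
distance between their sets of endpoints, measured by the angle at $y$. For a
unit speed geodesic $\gamma$ and a closed convex set $A$, put
\[
r(\gamma,A):=d(\gamma(0),A),\qquad
s(\gamma,A):=\max_{|t|\leq1}d(\gamma(t),A).
\]
When $\gamma$ is understood, $u^{(i)}$ is the $i$-th derivative of
$u\circ\gamma$ at $0$.

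\begin{lemma}\label{model}
\begin{enumerate}
\item[(1)] For each line $m\subset Y$, the functions $f$ and $d(\cdot,m)^2$
have the same value and gradient at every point of $P_m$.
\end{enumerate}
Moreover, let $y\in Y$ and $x\in X$ satisfy $d(x,y)\leq2$ and
$d(x,Y)\geq\frac12$. Then:
\begin{enumerate}
\item[(2)] $d_y(m,m')\lesssim d(x,P_m)+d(x,P_{m'})$ for all lines
$m,m'\subset Y$.
\item[(3)] For every geodesic $\gamma$ with $\gamma(0)=x$ there is a line
$m\subset Y$ with $d(y,m)\leq2$ and $f^{(2)}\gtrsim s(\gamma,P_m)^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The normal directions of $m$ in $P_m$ and in $Y$ belong to the eigenvalues
$0$ and $1$ of $(\ad H_m)^2$, so they are orthogonal. Hence the nearest point
projections to $Y$ and to $m$ agree on $P_m$.

For the other claims, we may take $y$ to be the projection of $x$ to $Y$. This
changes $d_y$ by a bounded factor. Write $x=\exp_y\nu$, with
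$\frac12\leq|\nu|\leq2$.

(2) We may assume that $r=d(x,P_m)+d(x,P_{m'})\leq1$. By (1), the point of
$P_m$ nearest to $x$ is $\exp_{y_1}\nu_1$, where $y_1\in m$ and $\nu_1$ is
normal to $Y$ and commutes with $H_m$. The pair $(y_1,\nu_1)$ is $O(r)$-close
to $(y,\nu)$. Transporting the direction of $m$ to $y$ gives a unit vector
$e\in T_yY$ with $|[e,\nu]|\lesssim r$, whose line is $O(r)$-close to $m$.
Obtain $e'$ from $m'$ in the same way.

By (Y1) and compactness, the norm of $[\cdot,\nu]$ on any $2$-plane in $T_yY$
is bounded below. Therefore the angle between $\R e$ and $\R e'$ is $O(r)$.

(3) The segments from $Y$ to $\gamma(t)$ give a Jacobi field $J$ along
$\tau\mapsto\exp_y\tau\nu$, with $J(0)\in T_yY$ and $J(1)=\gamma'(0)$. Regard
$J$ as $\pp_y$-valued by parallel transport. Since $Y$ is totally geodesic,
the second variation formula has no boundary terms:
\[
\delta^2:=f^{(2)}
=2\int_0^1\big(|J'|^2+\langle(\ad\nu)^2J,J\rangle\big)\,d\tau .
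\]
We may assume that $\delta$ is small, as $s(\gamma,P_m)\leq3$ for every line
through $y$. Then $J(\tau)=e+O(\delta)$ for a unit vector $e\in T_yY$, and
$|[e,\nu]|\lesssim\delta$.

Let $m$ be the line in direction $e$. By (Y2), $\nu$ is $O(\delta)$-close to
some $\nu_0\in T_yP_m$. The parallel transport of $e$ to $\exp_y\nu_0$ is
tangent to $P_m$ and $O(\delta)$-close to $\gamma'(0)$. Thus
$s(\gamma,P_m)\lesssim\delta$.
\end{proof}

\section{Almost round spheres}

\subsection{Definition}
The sphere $\bd Y$ lies in a single $G$-orbit $\mathcal F\subset\bd X$, which
is a flag manifold.

\begin{definition}\label{round}
A $C^1$ map $\sigma:\bd Y\to\mathcal F$ is an \emph{$\eps$-round sphere} if
there is a Borel family $(a_\xi)_{\xi\in\bd Y}$ in $G$ such that:
\begin{enumerate}
\item[(R1)] $\sigma$ and $a_\xi|_{\bd Y}$ have the same value and differential
at $\xi$.
\item[(R2)] For every line $m=\xi\eta$ of $Y$ there are $n\in N_\xi$,
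$n'\in N_\eta$ and $b\in B_m$ with $a_\eta n'=a_\xi nb$. Moreover,
$b\in\exp(\beta)M$ for some $\beta$ in the Lie algebra of $B_m$ with
$|\beta|_y\leq\eps$ for $y\in m$.
\end{enumerate}
\end{definition}

The element $n=n_{\xi\eta}$ is determined by $a_\xi n\eta=\sigma(\eta)$, and
$n'=n_{\eta\xi}$. For an oriented line $m=\xi\eta$ we put
\[
a_m:=a_\xi n_{\xi\eta},\qquad l_m:=a_mm,\qquad Q_m:=a_mP_m,\qquad
f_m:=f\circ a_m^{-1}.
\]
The line $l_m$ joins $\sigma(\xi)$ to $\sigma(\eta)$ and does not depend on
the orientation. Its parallel set $Q_m$ depends continuously on $m$. Two of
these lines with a common end are strongly asymptotic.

From now on $\eps$ is assumed to be sufficiently small in terms of $(X,Y)$.

\subsection{Changing the line}
Each $f_m$ is convex, and we intend to average these functions. The following
lemma shows that they agree to second order near the parallel sets. Let
$\LL_y$ be the compact set of oriented lines $m\subset Y$ with
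$d(y,m)\leq10$.

\begin{lemma}\label{change}
Let $y\in Y$, $m,m'\in\LL_y$ and $d=d_y(m,m')$.
\begin{enumerate}
\item[(1)] $a_m^{-1}a_{m'}\in gM$, where $g$ is $O(\eps)$-small at $y$.
\item[(2)] $Q_{m'}=a_mg'P_{m'}$, where $g'$ is $O(\eps d)$-small at $y$.
\item[(3)] Let $d(\gamma(0),a_my)\leq2$, $r=r(\gamma,Q_m)$ and
$s=s(\gamma,Q_m)$. Then
\[
|(f_{m'}-f_m)^{(i)}|\lesssim\eps\,(r+d)^{2-i}(s+d)^i\qquad(i=0,1,2).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Consider two moves: the \emph{flip} $\xi\eta\to\eta\xi$ and the \emph{shear}
$\xi\eta\to\xi\zeta$. One can pass from $m$ to $m'$ by boundedly many moves,
through lines at bounded distance from $y$ and at $d_y$-distance $O(d)$ from
$m$. Indeed, if $d$ is small, replace the endpoints one at a time by their
neighbours. Otherwise use an auxiliary endpoint which is bounded away from the
four given ones. We first treat a single move.

For a flip, $a_m^{-1}a_{m'}\in\exp(\beta)M$ by (R2). For a shear we claim that
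\begin{equation}\label{shear}
a_m^{-1}a_{m'}=n_{\xi\eta}^{-1}n_{\xi\zeta}=\exp Z,
\qquad Z\in\nn_\xi,\quad |Z|_y\lesssim\eps d .
\end{equation}
Write $\zeta=\exp(Z_0)\eta$, where $Z_0\in\g_1$ belongs to the Lie algebra of
$G_Y$ and $|Z_0|_y\lesssim d$. For $0\leq t\leq1$ put
\[
\eta_t=\exp(tZ_0)\eta,\qquad c(t)=n_{\xi\eta_t}\exp(tZ_0)\in N_\xi .
\]
Since $a_\xi c(t)\eta=\sigma(\eta_t)$, the curve $c$ is $C^1$.

By (Y2) we have $[\nn_\eta,\g_1]\subset\bigoplus_{\lambda\leq0}\g_\lambda$, so
$N_\eta$ fixes every vector of $T_\eta\bd Y\subset T_\eta\mathcal F$. The same
holds at $\eta_t$. Hence, by (R1) and (R2), $\sigma$ agrees to first order at
$\eta_t$ with $a_\xi n_{\xi\eta_t}b_t$, where $b_t$ is the element $b$ for the
line $\xi\eta_t$. Put $\tilde b_t=\exp(-tZ_0)b_t\exp(tZ_0)\in B_m$. Then
$c(t+\tau)\eta$ and $c(t)\tilde b_t\exp(\tau Z_0)\eta$ agree to first order in
$\tau$, so
\[ c(t)^{-1}c'(t)=\Ad(\tilde b_t)Z_0=Z_0+O(\eps d). \]
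Here we used that $M$ fixes $Z_0$. The curve $n_{\xi\eta_t}=c(t)\exp(-tZ_0)$
therefore has left logarithmic derivative $O(\eps d)$, which proves
\eqref{shear}.

Claim (1) follows by composing moves, since conjugation by $M$ preserves
$|\cdot|_y$.

For (2), it suffices to show that each factor $g$ of the resulting product
satisfies $gP_{m'}=g'P_{m'}$ with $g'$ being $O(\eps d)$-small. For a shear
this is \eqref{shear}. For the flip of a line $m''$, write $P_{m'}=hP_{m''}$
with $h\in G_Y$ at distance $O(d)$ from the identity. As $M$ preserves
$P_{m'}$ and $\exp\beta$ preserves $P_{m''}$, we may take for $g'$ the
commutator of $\exp\beta$ and $h$.

By (2), applied to the intermediate lines, replacing $m$ by such a line
changes $r$ and $s$ by $O(d)$. So it is enough to prove (3) for one move, and
we may assume $a_m=1$. Let $\nu=(\nu_j)$ be the normal part of Fermi
coordinates along $P_m$, so that $|\nu|=d(\cdot,P_m)$. The geodesic joining
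the projections of $\gamma(\pm1)$ to $P_m$ lies in $P_m$ and is $O(s)$-close
to $\gamma$ in $C^2$. Thus
\begin{equation}\label{fermi}
|\nu^{(0)}|=r,\qquad|\nu^{(1)}|+|\nu^{(2)}|\lesssim s .
\end{equation}
By Lemma~\ref{model}(1), $f\circ\exp(-\beta)-f$ vanishes on $P_m$ together
with its gradient. It vanishes identically for $\beta=0$. Taylor's formula
gives
\[ f\circ\exp(-\beta)-f=\sum\beta_i\,\nu_j\nu_l\,A_{ijl}(\beta,\cdot). \]
Along $P_m$, the gradient of $f$ is tangent to $P_m$, and hence orthogonal to
the $N_\xi$-orbits. So the $Z$-derivative of $f\circ\exp(-Z)$ at $Z=0$
vanishes on $P_m$, and
\[
f\circ\exp(-Z)-f
=\sum Z_iZ_j\,A'_{ij}(Z,\cdot)+\sum Z_i\nu_j\,A''_{ij}(Z,\cdot).
\]
All coefficients are smooth. Claim (3) now follows from \eqref{shear} and
\eqref{fermi}.
\end{proof}

\subsection{The union of the lines}
Let $T:=\bigcup_ml_m$. For each $y\in Y$ choose an oriented line $m$ through
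$y$ and set $\varphi(y):=a_my\in T$.

\begin{lemma}\label{rough}
The map $\varphi$ preserves distances up to an additive error $O(\eps)$, and
its image is $O(\eps)$-dense in $T$. If $m\in\LL_y$, then $\varphi$ and $a_m$
are $O(\eps)$-close on the $10$-ball about $y$ in $Y$. The set of limit points
of $T$ in $\bd X$ is $\sigma(\bd Y)$.
\end{lemma}
\begin{proof}
The statement about $a_m$ is Lemma~\ref{change}(1), and it implies density.
Applied to the line through two given points, it gives the distance estimate.

Fix $o\in Y$ and let $y_j\to\xi\in\bd Y$. Let $m_j$ be the line through $o$
and $y_j$, with end $\xi_j$ beyond $y_j$. The ray from $a_{m_j}o$ to
$\sigma(\xi_j)$ starts near $\varphi(o)$ and passes near $\varphi(y_j)$. Since
$\sigma(\xi_j)\to\sigma(\xi)$, we get $\varphi(y_j)\to\sigma(\xi)$.
\end{proof}

\section{The results}

\subsection{The type of a convex rank one subset}
Sliding a configuration towards one end of a line folds it into the parallel
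set. This is the mechanism of the folding maps in \cite{KLM} and the
asymptotic tubes in \cite{B1}. Here we need the leading term of the
error.

\begin{proposition}\label{type}
Let $C\subset X$ be a convex rank one subset, and let
$\xi,\eta,\zeta\in\bd C$ be distinct. Then some totally geodesic hyperbolic
plane has $\xi$ and $\eta$ in its boundary.
\end{proposition}
\begin{proof}
Let $m$ be a line with ends $\xi,\eta$, and write $H=H_m$ and $P=P_m$. By
Lemma~\ref{lines}, $C\cap P=\R\times K$ with $K$ non-empty, closed and convex.
The set $K$ is compact, since otherwise $C$ would contain a flat half-plane.

Let $n\in N_\xi$ map $\eta$ to $\zeta$, and let $\pi:X\to P$ be the projection
along the $N_\eta$-orbits. Lemma~\ref{lines} gives $n(C\cap P)\subset C$ and
$\pi(C)\subset C\cap P$. Put $n_t=\exp(-tH)\,n\exp(tH)$. Since $\pi$ commutes
with $\exp(tH)$, the map $\pi\circ n_t$ sends $\R\times K$ into itself. By
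Brouwer's theorem there is $y_t\in\{0\}\times K$ such that $\pi(n_ty_t)$ lies
on the line through $y_t$ parallel to $m$.

Let $y\in P$ and $\theta=\theta_y$. For small $W\in\nn_\xi$ write
$\exp W=\exp A\,\exp L\,\exp D$, with $A\in\nn_\eta$, $L\in\g_0\cap\pp_y$ and
$\theta D=D$. Then $\pi(\exp(W)y)=\exp(L)y$. To first order, $A=-\theta W$,
$L=0$ and $D=W+\theta W$. The Baker--Campbell--Hausdorff formula therefore
gives
\[ L=-\tfrac12[W,\theta W]_0+O(|W|^3), \]
locally uniformly in $y$, where the index denotes the component in $\g_0$.

We apply this to $W=\log n_t=e^{-\lambda t}(Z+o(1))$, where $Z\in\g_\lambda$
is the lowest non-zero component of $\log n$. At $y_t$ we have $L\in\R H$. So
an accumulation point $y$ of the $y_t$, for $t\to\infty$, satisfies
$[Z,\theta_yZ]\in\R H$. This bracket is not zero, as its Killing product with
$H$ is not zero. Thus $H,Z,\theta_yZ$ span a $\theta_y$-invariant copy of
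$\mathfrak{sl}_2(\R)$. The orbit of $y$ is the desired plane.
\end{proof}

Conversely, a totally geodesic hyperbolic plane is a convex rank one subset.
So the $G$-orbits in $\bd X$ which meet the boundary of a convex rank one
subset with at least three ideal points are exactly those which meet the
boundary of such a plane.

\subsection{Almost round spheres bound convex sets}

\begin{theorem}\label{gluing}
Let $Y\subset X$ be admissible. There is $\eps_0>0$ such that for every
$\eps$-round sphere $\sigma$ with $\eps\leq\eps_0$, some closed convex set $C$
contains $T$ and lies in the $2$-neighbourhood of $T$. In particular,
$\bd C=\sigma(\bd Y)$, and $C$ is roughly isometric to $Y$.
\end{theorem}

In negative curvature, strict convexity allows one to control convex hulls,
see \cite{HLS}. Here there is no strict convexity along the parallel sets, and
our function has to be exactly right on them. We achieve this by averaging
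with singular weights, as in Shepard's interpolation method \cite{S}.

\begin{proof}
Let $U=\{x\mid\frac23<d(x,T)<\frac43\}$. We construct a continuous, locally
convex function $F$ on $U$ which is close to $d(\cdot,T)^2$.

\smallskip
\emph{Step 1: The nearest parallel set.}
Let $x\in U$, and choose $y\in Y$ with $d(x,\varphi(y))<\frac32$. By
Lemma~\ref{rough}, $\LL_y$ contains all $m$ with $d(x,l_m)\leq5$, and
\begin{equation}\label{value}
f_m(x)=d(x,T)^2+O(\eps)\qquad(m\in\LL_y).
\end{equation}
Let $\gamma$ be a geodesic with $\gamma(0)=x$, and put $r_m=r(\gamma,Q_m)$ and
$s_m=s(\gamma,Q_m)$. From \eqref{value} and Lemma~\ref{model}(1) we get
\begin{equation}\label{near}
m\in\LL_y,\ r_m<\tfrac1{10}\quad\Longrightarrow\quad d(x,l_m)<2 .
\end{equation}
Let $m_0$ minimize $r_m$ over $\LL_y$. We write $r_0,s_0,f_0$ for
$r_{m_0},s_{m_0},f_{m_0}$, and $d_m=d_y(m,m_0)$. Note that $r_0\leq2$.
Applying an isometry, we may assume $a_{m_0}=1$. Then $f_0=f$, and
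Lemma~\ref{model} applies to $x$ and $y$.

For $m\in\LL_y$, Lemmas~\ref{change}(2) and \ref{model}(2) give
\[
r_0\leq r_m=d(x,P_m)+O(\eps d_m),\qquad d_m\lesssim d(x,P_m)+r_0 .
\]
For small $\eps$ it follows that $d_m\lesssim d(x,P_m)$ and $d_m\lesssim r_m$.
Near $y$, both $P_m$ and $Q_m$ are $O(d_m)$-close to $P_{m_0}$. Hence
\begin{equation}\label{comparable}
r_m\asymp r_0+d_m,\qquad s_m\lesssim s_0+d_m .
\end{equation}
For the line $m$ provided by Lemma~\ref{model}(3), we obtain
$s_0\leq s(\gamma,P_m)+O(d_m)\lesssim s(\gamma,P_m)$. Therefore
\begin{equation}\label{lower}
f_0^{(2)}\gtrsim s_0^2 .
\end{equation}
Finally, Lemma~\ref{change}(3) and \eqref{comparable} give
\begin{equation}\label{zero}
|f_m(x)-f_0(x)|\lesssim\eps r_m^2\qquad(m\in\LL_y).
\end{equation}

\smallskip
\emph{Step 2: The average.}
Let $E\subset U$ be the set of points with $r_0=0$. By \eqref{near}, it is
independent of the choices of $y$, and it is closed in $U$. For $x\in E$ put
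$F(x):=f_0(x)$, which is well-defined by \eqref{near} and \eqref{zero}.

Let $\chi$ be a smooth non-negative function which equals $1$ on $[0,3]$ and
vanishes on $[4,\infty)$. Let $dm$ be a $G_Y$-invariant measure on the
$(2k-2)$-dimensional manifold of oriented lines in $Y$. On $U\setminus E$
define
\[
w_m:=\frac{\chi(d(\cdot,l_m))}{d(\cdot,Q_m)^{2k+2}},\qquad
F:=\frac{\int w_mf_m\,dm}{\int w_m\,dm}.
\]
Near a given $x\notin E$, only lines in $\LL_y$ contribute, and the
integrands are uniformly smooth.

The set $\{m\in\LL_y\mid d_m\leq t\}$ has measure $O(t^{2k-2})$. So
\eqref{comparable} gives the first two of the estimates
\begin{equation}\label{moments}
\int_{\LL_y}r_m^{-2k}\,dm\lesssim r_0^{-2},\qquad
\int_{\LL_y}r_m^{-2k-2}\,dm\lesssim r_0^{-4},\qquad
\int w_m(x)\,dm\gtrsim r_0^{-4}.
\end{equation}
For the third, suppose first that $r_0<\frac1{10}$, and integrate over the
lines for which $d_m$ is at most a small multiple of $r_0$. The cut-off equals
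$1$ on them, by \eqref{near} and Lemma~\ref{rough}. If $r_0\geq\frac1{10}$,
integrate over the lines with $d(y,m)\leq1$ instead. In particular, $F$ is
smooth on $U\setminus E$.

Put $\rho=s_0/r_0\geq1$. By \eqref{comparable}, both $s_m$ and $s_0+d_m$ are
$O(\rho r_m)$. Hence \eqref{fermi}, applied to $Q_m$, and
Lemma~\ref{change}(3) show that for $i=0,1,2$
\[
|w_m^{(i)}|\lesssim\rho^i\,r_m^{-2k-2},\qquad
|(f_m-f_0)^{(i)}|\lesssim\eps\rho^i\,r_m^2 .
\]
By \eqref{moments}, the $i$-th derivative of $\int w_m(f_m-f_0)\,dm$ is
$O(\eps\rho^ir_0^{-2})$, and that of $(\int w_m\,dm)^{-1}$ is
$O(\rho^ir_0^4)$. Multiplying, we find
\begin{equation}\label{error}
|F(x)-f_0(x)|\lesssim\eps r_0^2,\qquad
|(F-f_0)^{(2)}|\lesssim\eps\rho^2r_0^2=\eps s_0^2 .
\end{equation}
Together with \eqref{lower}, this gives $F^{(2)}\geq0$ for small $\eps$.

\smallskip
\emph{Step 3: Points of $E$.}
Let $x\in E$. For $x'$ near $x$ we can use the same $y$. Applying \eqref{zero}
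at $x'$, and also \eqref{error} if $x'\notin E$, we get
\[ |F(x')-f_0(x')|\lesssim\eps\,d(x',Q_{m_0})^2, \]
where $m_0$ still denotes the line chosen for $x$. So $F$ is continuous at
$x$. By convexity $d(\gamma(t),Q_{m_0})\leq|t|s_0$ for $|t|\leq1$, and
\eqref{lower} yields
\[
\liminf_{t\to0}\frac{F(\gamma(t))+F(\gamma(-t))-2F(x)}{t^2}
\geq f_0^{(2)}-O(\eps s_0^2)\geq0 .
\]
A continuous function on an interval is convex if its lower symmetric second
derivative is everywhere non-negative. Thus $F$ is locally convex on $U$.

\smallskip
\emph{Step 4: The convex set.}
By \eqref{value}, $F=d(\cdot,T)^2+O(\eps)$. Hence the set
\[ \{x\mid d(x,T)\leq\tfrac34\}\cup\{x\in U\mid F(x)\leq1\} \]
is closed and locally convex. The $\frac34$-neighbourhood of $T$ is connected,
because any two points of $T$ are $O(\eps)$-close to a common line $l_m$. Let
$C$ be the component containing it. A closed, connected, locally convex subset
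of a Hadamard space is convex \cite{BW,RC}. The remaining claims follow from
Lemma~\ref{rough}.
\end{proof}

\subsection{Proof of the Main Theorem}
Let $V$ be a Hermitian space of signature $(p,q)$ with $p\geq kq$. We view $X$
as the space of negative definite $q$-planes in $V$, so $G=PU(V)$. Split
$V=(\R^{k,1}\otimes\CC^q)\oplus V_1$ orthogonally, with $V_1$ positive
definite, and let
\[ Y=\{y\otimes\CC^q\mid y\in\HH^k\}. \]
We identify $\bd Y$ with $S^{k-1}$ and put $\hat\xi=(\xi,1)\in\R^{k,1}$. The
manifold $\mathcal F$ consists of the isotropic $q$-planes. For $m=\xi\eta$,
the element $H_m$ acts by $1,0,-1$ on the summands of
\[ V=(\hat\xi\otimes\CC^q)\oplus W_m\oplus(\hat\eta\otimes\CC^q), \]
where $W_m$ is the positive definite orthogonal complement of the other two.
This gives (Y2). The centralizer of $e\in T_yY$ in $\pp_y$ consists of the
maps $e\otimes A$ with $A$ Hermitian, which gives (Y1).

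The group $N_\xi$ acts trivially on $\Xi=\hat\xi\otimes\CC^q$ and on
$\Xi^\perp/\Xi$. The group $B_m$ consists of the maps which preserve the three
summands and act on $\hat\eta\otimes\CC^q$ by an element of $\R_+U(q)$.

We obtain our spheres by prescribing their Gram matrices, as one does with
kernels of hyperbolic type \cite{MP}. For linear maps $u,u':\CC^q\to V$, let
$u^*u'$ be the matrix of inner products.

Realize the quaternions as $\R\cdot SU(2)$. Let $J_1,J_2$ be anticommuting
imaginary units, and let $\iota_j$ be the $\R$-algebra embedding of $\CC$ with
$\iota_j(i)=J_j$. For $\xi,\eta\in S^{k-1}$ and a small parameter $\delta>0$
put
\[
\omega=(\xi_1-i\xi_2)(\eta_1+i\eta_2),\qquad
\kappa=I+\delta\,\iota_1(\omega)+\delta\,\iota_2(\omega^2),\qquad
h=(1+\delta\omega)\Sym^{q-1}\kappa .
\]
Then $h(\xi,\eta)\in\R_+U(q)$, acting on $\CC^q=\Sym^{q-1}\CC^2$.

\begin{lemma}\label{kernel}
For small $\delta$ there are a Hermitian space $V$ of signature $(p,q)$, with
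$p$ bounded in terms of $k$ and $q$, and injective linear maps
$u_\xi:\CC^q\to V$ depending smoothly on $\xi\in S^{k-1}$, whose images span
$V$ and which satisfy
\begin{equation}\label{gram}
u_\xi^*u_\eta=\langle\hat\xi,\hat\eta\rangle\,g(\xi,\eta).
\end{equation}
Here $g$ is $h$ times a positive function, $g(\xi,\xi)=I$, and
$\|g-I\|_{C^2}=O(\delta)$.
\end{lemma}
\begin{proof}
Call a matrix kernel \emph{positive} if it equals $v(\xi)^*v(\eta)$ for a
polynomial map $v$ into the linear maps between positive definite spaces.
Sums, tensor products and compressions of positive kernels are positive. The
kernels $\omega$, $\iota_1(\omega)$ and $\iota_2(\omega^2)$ are positive.

So $h=I+\Omega$, where $\Omega$ is a finite sum of terms
$\delta^lv(\xi)^*v(\eta)$, with $l\geq1$ and $v$ a fixed homogeneous
polynomial of some degree $j$ between $1$ and $D=2q-1$. Such a $v$ factors
linearly through $\xi^{\otimes j}\otimes I$. Put $t=\xi\cdot\eta$. Then
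$c\,t^jI-v(\xi)^*v(\eta)$ is positive for large $c$. Hence there is
$c=c(k,q)$ such that, for small $\delta$ and
\[ R:=(1-cD\delta)\,t+c\delta\,(t+t^2+\dots+t^D), \]
both $R$ and $RI-\Omega$ are positive. Consequently
\[ (R-1)h=(RI-\Omega)+R\,\Omega-I=v(\xi)^*v(\eta)-I \]
for a polynomial $v$ of degree at most $2D$.

Let $u_\xi=(v(\xi),I)$, where the last summand $\CC^q$ is negative definite.
We have $\langle\hat\xi,\hat\eta\rangle=t-1$, and $(R-1)/(t-1)$ is a
polynomial of the form $1+O(\delta)$. Since $h(\xi,\xi)$ is scalar, we get
\eqref{gram} with $g(\xi,\xi)=I$ after rescaling each $u_\xi$.

Let $V$ be the span of the images. Its dimension is bounded, because the
degree of $v$ is. Two distinct images span a subspace of signature $(q,q)$,
whose orthogonal complement is positive definite. So $V$ is non-degenerate, of
signature $(p,q)$ for some $p$.
\end{proof}

\begin{lemma}\label{isround}
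We have $p\geq kq$, and $\sigma(\xi):=u_\xi\CC^q$ is an
$O(\sqrt\delta)$-round sphere.
\end{lemma}
\begin{proof}
Extend $u$ and $g$ to the positive light cone, homogeneously of degrees $1$
and $0$. The tangent space of the cone at $\hat\xi$ is $\hat\xi^\perp$.
Differentiating \eqref{gram} once in each variable gives
\[
(\partial_eu_\xi)^*\partial_{e'}u_\xi=\langle e,e'\rangle I
\qquad(e,e'\in\hat\xi^\perp).
\]
So $e\otimes v\mapsto(\partial_eu_\xi)v$ preserves the form on
$\hat\xi^\perp\otimes\CC^q$. It is injective, since it equals $u_\xi$ on the
radical. Thus $p\geq kq$, and we fix a splitting of $V$ as above. By Witt's
theorem the map extends to some $a_\xi\in U(V)$. The extension can be chosen
locally smoothly, hence in a Borel way. Condition (R1) holds by construction.

Let $m=\xi\eta$. By \eqref{gram}, $\sigma(\xi)$ and $\sigma(\eta)$ are
antipodal. Choose $n\in N_\xi$ and $n'\in N_\eta$ with
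$a_\xi n\eta=\sigma(\eta)$ and $a_\eta n'\xi=\sigma(\xi)$. Then
$b=(a_\xi n)^{-1}a_\eta n'$ preserves the three summands belonging to $m$. By
\eqref{gram} it acts on $\hat\eta\otimes\CC^q$ as
$g(\xi,\eta)=I+O(\delta)$. In particular $b\in B_m$.

Let $e$ be a unit vector orthogonal to $\hat\xi$ and $\hat\eta$. On
$e\otimes\CC^q$, the map $a_\xi n$ is congruent to $\partial_eu_\xi$ modulo
$\sigma(\xi)$, and its image is orthogonal to $\sigma(\eta)$. So it equals
\[
E_\xi=\partial_eu_\xi-u_\xi(u_\eta^*u_\xi)^{-1}u_\eta^*\,\partial_eu_\xi .
\]
The symmetric formula gives the restriction $E_\eta$ of $a_\eta n'$. From
\eqref{gram} we compute
\[
E_\xi^*E_\eta=g+\langle\hat\xi,\hat\eta\rangle
\big(\partial_1\partial_2g-(\partial_1g)\,g^{-1}\,\partial_2g\big),
\]
where $\partial_j$ is the derivative along $e$ in the $j$-th variable. The
vector $e$ represents unit tangent vectors of $S^{k-1}$ at both $\xi$ and
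$\eta$. Hence $E_\xi^*E_\eta=I+O(\delta)$, uniformly in $\xi\neq\eta$.

So the unitary map $b|_{W_m}$ is $O(\sqrt\delta)$-close to the identity on the
orthogonal complement of $V_1$ in $W_m$. After composition with an element of
$U(V_1)\subset M$, it is $O(\sqrt\delta)$-close to the identity on all of
$W_m$. This is (R2).
\end{proof}

\begin{lemma}\label{dense}
Let $\delta>0$ be small, and let $X'\subset X$ be a complete totally geodesic
submanifold with $\sigma(\bd Y)\subset\bd X'$. Then $X'=X$.
\end{lemma}
\begin{proof}
For distinct $\xi,\eta,\zeta$, write the unitary part of
$g(\xi,\eta)g(\eta,\zeta)g(\zeta,\xi)$ as
\[
U=e^{i\phi}\Sym^{q-1}\hat\kappa,
\]
with $\phi$ near $0$ and $\hat\kappa\in SU(2)$ near $I$. Suppose that the
points lie on the circle $\xi_1^2+\xi_2^2=1$, with successive angles
$\alpha_1,\alpha_2,\alpha_3$ between them. Then, up to $O(\delta^2)$,
\[
\phi=\delta\sum\sin\alpha_j,\qquad
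\log\hat\kappa=\delta\Big(J_1\sum\sin\alpha_j+J_2\sum\sin2\alpha_j\Big).
\]
We use two triples with the same $\xi$ and with angles
$(\frac\pi2,\frac\pi2,\pi)$ and $(\frac{2\pi}3,\frac{2\pi}3,\frac{2\pi}3)$.
Both have $\phi\neq0$. The two elements $\hat\kappa^2$ give small non-trivial
rotations about different axes. Such rotations generate a dense subgroup of
$SO(3)$, as the list of its closed subgroups shows.

A point of $X$ defines a positive definite form on $V$. Restricting it to
$\sigma(\xi)$, up to scale, identifies the strong asymptote classes at
$\sigma(\xi)$ with $SL(q,\CC)/SU(q)$. Using $u_\xi$, we write these classes as
$\exp A$, with $A$ Hermitian and trace-free. Let $K_\xi$ be the set of all $A$
which belong to lines in $X'$ from $\sigma(\xi)$ to $\sigma(\eta)$. By
Lemma~\ref{lines}, $K_\xi$ is non-empty and independent of $\eta$. Moreover,
$\exp K_\xi$ is a complete totally geodesic submanifold.

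The forms at the two ends of a line are dual under the pairing \eqref{gram}.
So going around a triple maps $K_\xi$ onto itself by $A\mapsto-U^{-1}AU$.
Going around twice, we see that $K_\xi$ is $SU(2)$-invariant. The point of
$\exp K_\xi$ nearest to the identity is then fixed by $SU(2)$. Since $\CC^q$
is irreducible, $0\in K_\xi$, and $K_\xi$ is an invariant linear subspace.

Let $\g'$ be the Lie algebra generated by the transvections of $X'$, and fix
$\xi,\eta$ from the first triple. The line $l=l_{\eta\xi}$ lies in $X'$. So
$\g'$ is graded by $\ad H_l$, and is invariant under the Cartan involution
$\theta$ at a point $o\in l$. Write $V=\sigma(\eta)\oplus W\oplus\sigma(\xi)$,
so that $\g_1\cong\operatorname{Hom}(\sigma(\xi),W)
\cong\operatorname{Hom}(\CC^q,W)$.

For any third point $\zeta$, write
$\sigma(\zeta)=\exp(Z_\zeta+Z'_\zeta)\,\sigma(\xi)$ with $Z_\zeta\in\g_1$ and
$Z'_\zeta\in\g_2$. The element $\Ad(\exp(Z_\zeta+Z'_\zeta))H_l$ generates the
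transvections along the lines joining $\sigma(\eta)$ and $\sigma(\zeta)$. It
therefore lies in $\g'$, and so does its degree one part $-Z_\zeta$.

If $u_\zeta=u_\eta A_1+w+u_\xi A_2$ with $w:\CC^q\to W$, then
$Z_\zeta=wA_2^{-1}$. Thus the images of the $Z_\zeta$ span $W$. The equation
$u_\zeta^*u_\zeta=0$ says that $-\frac12Z_\zeta^*Z_\zeta$ is the Hermitian
part of $u_\xi^*u_\zeta\,(u_\eta^*u_\zeta)^{-1}\,u_\eta^*u_\xi$. By
\eqref{gram}, $Z_\zeta^*Z_\zeta$ is a positive multiple of $U+U^*$. The vector
$[Z_\zeta,\theta Z_\zeta]\in\g'\cap\g_0\cap\pp_o$ acts on $\sigma(\xi)$ as a
positive multiple of $Z_\zeta^*Z_\zeta$. Hence $K_\xi$ contains the trace-free
part of $U+U^*$.

Take $\zeta$ from the first triple, and let $e^{\pm i\psi}$ be the eigenvalues
of $\hat\kappa$. In a weight basis, $U+U^*$ is diagonal with entries
$2\cos(\phi+j\psi)$, for $j=1-q,3-q,\dots,q-1$. The Hermitian matrices split
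into pairwise inequivalent irreducible $SU(2)$-modules of dimensions $2r+1$,
for $0\leq r<q$. The diagonal matrices in the $r$-th module are spanned by the
orthogonal polynomial of degree $r$ in $j$, which has the parity of $r$. So
the $r$-th component of $U+U^*$ is a non-zero constant times
\[
\cos\phi\cdot\psi^r(1+O(\psi^2))\quad(r\text{ even}),\qquad
\sin\phi\cdot\psi^r(1+O(\psi^2))\quad(r\text{ odd}).
\]
None of these vanishes for small $\delta$. Therefore $K_\xi$ consists of all
trace-free Hermitian matrices.

It follows that $\g'$ contains $\g_0\cap\pp_o$, and hence the copy of
$\mathfrak{sl}_q(\CC)$ in $\g_0$. As a real associative algebra,
$\mathfrak{sl}_q(\CC)$ generates all complex matrices. So
$\g'\cap\g_1=\operatorname{Hom}(\CC^q,W')$ for a complex subspace
$W'\subset W$. This subspace contains the images of all $Z_\zeta$, so $W'=W$.
Thus $\g'$ contains $\g_{\pm1}$ and $\g_{\pm2}=[\g_{\pm1},\g_{\pm1}]$. Hence
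$\pp_o\subset\g'$, and $X'=X$.
\end{proof}

Only finitely many values of $p$ occur in Lemma~\ref{kernel}. So for small
$\delta$, Theorem~\ref{gluing} applies to the sphere of Lemma~\ref{isround}.
It gives a convex set with properties (i) and (ii); here $\sigma$ is a smooth
embedding by (R1) and (R2). Property (iii) is Lemma~\ref{dense}. This proves
the Main Theorem.

\section{Relations to discrete groups}
The result to which our examples should be compared is the following.

\begin{theorem}[\cite{KL}, \cite{Q}]
Let $X$ be an irreducible symmetric space of non-compact type and of rank at
least two. If a Zariski dense discrete subgroup of $G$ acts cocompactly on a
non-empty closed convex set $C\subset X$, then $C=X$.\qed
\end{theorem}

Property (iii) is the counterpart of Zariski density for a convex set without
a group. Property (ii) says that at large scale our sets look like the
universal cover of a closed hyperbolic manifold. So neither density nor coarse
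homogeneity can replace the action by isometries of $X$.

We have not classified the boundaries of all convex rank one subsets.
Proposition~\ref{type} and the holonomy condition of \cite{B2} are necessary
conditions, and Theorem~\ref{gluing} is a sufficient one. The proof of the
latter uses closeness to a round sphere.

\end{document}
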